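\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathbb I}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\lmin}{\lambda_{\min}}

\title{Regression on manifolds with errors-in-variables:\\ Minimax estimation of the exterior derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nearly collinear predictors can be modeled as noisy measurements of points on an unknown manifold. The regression coefficients at a point are then the exterior derivative of the regression function, a linear functional on the tangent space. We determine the minimax rate for estimating this functional together with its domain when the noise in the predictors is Gaussian with known variance. The upper and lower bounds agree up to constants for every sample size, ambient dimension, sparsity level and pair of noise levels, and for every degree of smoothness above one. The estimator combines principal components with a deconvolved local polynomial fit, and it is asymptotically normal when the noise in the predictors is small. We also obtain the minimax rate for estimating a tangent space under Gaussian noise.
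\end{abstract}

\section{Introduction}

A function whose argument is confined to a manifold can only be differentiated along the manifold. Aswani, Bickel and Tomlin \cite{ABT} used this observation to interpret regression coefficients under collinearity as an exterior derivative. Their main result (Theorem 4.2) concerns $n$ exact measurements of predictors on a $d$-dimensional manifold in $\R^p$, with $p$ fixed and three derivatives available. It gives a sign consistent, asymptotically normal estimator that converges at the rate $n^{-1/(d+4)}$. They treat growing $p$ under sparsity, and they allow errors in the predictors only when both the manifold and the function are linear.

This paper finds the best possible rate when the manifold and the function are nonlinear, the predictors are noisy, and $p$ is arbitrary.

\subsection{Overview}

Suppose that the manifold and the function have smoothness $s>1$, and let $\sigma$ and $\tau$ be the noise levels in the response and in each predictor. Theorem \ref{thm:main} states that the minimax risk is of order $(h_*\wedge1)^{s-1}$, where the bandwidth $h_*$ solves one explicit equation. No logarithmic factor is lost, and the constants do not depend on $n$, $p$, $\sigma$ or $\tau$.

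The equation has several regimes. In the setting of \cite{ABT} it gives $n^{-2/(d+6)}$ for every $p$. Small errors in the predictors act as though the response variance were $\sigma^2+p\tau^2$. Once $\tau$ exceeds the bandwidth, they must be deconvolved. For fixed $\sigma$ and $\tau>0$ and for $p\le n$, the rate is
\[
\Big(\frac{\log\log n}{\log n}\Big)^{s-1}+\Big(\frac pn\Big)^{(s-1)/(4s+2d)} .
\]
If the manifold involves only $k$ predictors, then $k\log(ep/k)$ replaces $p$ throughout.

\subsection{Previous work}

For exactly measured predictors, Bickel and Li \cite{BL} showed that local regression adapts to the dimension of the manifold. Cheng and Wu \cite{CW} fitted a local linear model on an estimated tangent plane. They obtained the optimal rate for the gradient in that setting and observed that sparsity is not needed. Tang and Yang \cite{TY} give minimax rates for several regression problems on manifolds, and they mention additive noise as an extension. Wang, Deb and Mukherjee \cite{WDM} allow predictors near a manifold, but their response is a function of the observed predictor, so no deconvolution arises.

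For tangent spaces, Aamari and Levrard \cite{AL} obtained the noiseless rate $n^{-(s-1)/d}$ up to a logarithm. Their bounds for bounded normal noise do not match in general. Aizenbud and Sober \cite{AS} treat uniform samples from a tube. Under Gaussian noise, Chen, Li and Yao \cite{CLY} recently obtained the error $O(\tau^2)+O_p((\log n/n)^{2/(p+8)})$, uniformly near the manifold, which does not vanish for fixed $\tau$. For the manifold itself, with $p$ and $\tau$ fixed, Genovese et al.\ \cite{GPVW} proved logarithmic upper and lower bounds with different exponents. Capitao-Miniconi, Gassiat and Leh\'ericy \cite{CGL} estimate general compact supports, under unknown noise, at the rate $1/\log n$ up to iterated logarithms. We know of no earlier matching bounds under Gaussian noise for either the exterior derivative or the tangent space, even for fixed $p$ and $\tau$.

Several of our tools are borrowed. Deconvolution in nonparametric regression goes back to Fan and Truong \cite{FT}. Replacing the normal equations of a local polynomial fit by unbiased estimates is the idea of Delaigle, Fan and Carroll \cite{DFC}, and cancelling Gaussian noise with imaginary noise is due to Stefanski \cite{St}. Doss et al.\ \cite{DWYZ} combine principal components with low-dimensional moment estimation for finite Gaussian mixtures. Their rate also splits into a deconvolution term and a power of $p/n$, and our use of Hermite expansions follows that literature \cite{WY,DWYZ}.

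\section{Problem setup}\label{sec:setup}

Let $Q$ be a distribution with support $\M\subset\R^p$, and let $f:\M\to\R$. We observe
\begin{equation}
X_i=\xi_i+\tau Z_i,\qquad Y_i=f(\xi_i)+\sigma\varepsilon_i,\qquad i=1,\dots,n,
\end{equation}
where $\xi_i\sim Q$, $Z_i\sim\mathcal N(0,\I_p)$, and all of the $\xi_i,Z_i,\varepsilon_i$ are independent. The $\varepsilon_i$ have a common distribution with mean $0$ and variance $1$. The point of interest is a given point of $\M$, which we move to the origin.

We write $\B_{x,t}$ for the closed ball of radius $t$ about $x$, a prime for the transpose, a dagger for the pseudoinverse, and $\|\cdot\|$ for the Euclidean or operator norm. Fix $d\ge1$, $s>1$ and $L\ge2$, and put $\ell=\lceil s\rceil-1$. We make the following assumptions.

\begin{enumerate}
\item We have $\M\subset\B_{0,L}$ and $|f|\le L$. Also, $Q(\B_{x,t})\ge t^d/L$ for $x\in\M$ and $0<t\le1$.
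\item There is a chart $\phi$, that is, a Borel bijection from a set $\mathcal U\subset\R^d$ onto $\M\cap\B_{0,1/L}$, with $\|u\|/L\le\|\phi(u)\|\le L\|u\|$. The measure that $Q$ induces on $\mathcal U$ has Lebesgue density at most $L$.
\item There are polynomials $\Phi:\R^d\to\R^p$ and $G:\R^d\to\R$ of degree at most $\ell$, whose coefficients have norm at most $L$, such that
\[
\|\phi(u)-\Phi(u)\|+|f(\phi(u))-G(u)|\le L\|u\|^s,\qquad u\in\mathcal U.
\]
The Jacobian $J$ of $\Phi$ at $0$ has smallest singular value $\smin(J)\ge1/L$.
\item At most $k$ coordinates are not identically zero on $\M$, where $d+1\le k\le p$. The choice $k=p$ imposes nothing. We put $\omega=k\log(ep/k)$.
\end{enumerate}

Smoothness is required only at the origin, the density need not be continuous, and the origin may be a boundary point. When $\tau=0$, the global parts of these assumptions can be arranged by discarding the data outside a small ball. The local setting of \cite{ABT} is then covered with $s=3$.

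The tangent space is the range of $J$. The projection onto it and the exterior derivative are
\[
\Pi=JJ^\dagger,\qquad \beta=(J^\dagger)'\nabla G(0).
\]
Thus $\beta$ is the tangent vector for which $f(x)=f(0)+\beta'x+o(\|x\|)$ on $\M$. Neither object depends on the chart. With Gaussian $\varepsilon_i$, we define the minimax risk
\[
\mathfrak R=\inf_{\hat\beta,\hat\Pi}\ \sup_{Q,f}\ \E\big(\|\hat\beta-\beta\|+\|\hat\Pi-\Pi\|\big).
\]
Estimators may depend on $d,s,L,k,\sigma,\tau$. Constants $c,C$, with or without subscripts, depend only on $(d,s,L)$.

\section{Variance inflation in local moment estimates}

A local fit with bandwidth $h$ estimates a derivative with bias $h^{s-1}$. Noise in the predictors inflates its variance, and the rate involves two inflation factors. With $\bar\tau=\tau\wedge1$, they are
\begin{equation}
\Delta_1(h)=\Big(1+\frac{\tau^2}{h}\Big)^{1/h},\qquad
\Delta_2(h)=1+\frac{\tau^2\bar\tau^{\,d}}{h^{2s+d}} .
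\end{equation}
The first is the price of deconvolution on a bounded set. It is at most $e$ when $\tau\le h$.

The second arises because a fold of the manifold can be detected without being resolved. A fold of width $h<\tau$ and height $h^s$ adds variance in the direction in which it points. Principal components in a window of width $\tau$ can find that direction, after which the deconvolution is low-dimensional. The statistician uses the cheaper of the two routes. These considerations suggest the following ratio of variance to squared bias:
\begin{equation}\label{eq:rho}
\rho_n(h)=\frac{(h^{2s}+\sigma^2+\tau^2)\,\Delta_1(h)+\omega\tau^2\min\{\Delta_1(h),\Delta_2(h)\}}{nh^{2s+d}} .
\end{equation}
The function $h^d\rho_n(h)$ is positive, continuous and nonincreasing. We define $h_*$ as the unique solution of
\[
\rho_n(h_*)=1 .
\]
We will often use the inequality $\Delta_1(bh)\le\Delta_1(h)^{1/b}$ for $b\ge1$. It shows that a constant power of $\Delta_1$ changes the bandwidth only by a constant factor.

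\section{Deconvolved regression on the manifold}\label{sec:est}

Let $h=1/m$, where $m\ge3$ is odd. Split the sample into three parts of size $\lfloor n/3\rfloor$, with empirical means $\hat\E_1,\hat\E_2,\hat\E_3$.

For a symmetric matrix $S$, let $\|S\|_{[k]}$ be the supremum of $|v'Sv|$ over unit vectors with at most $4k$ nonzero entries. To compute $\mathrm{PC}_j(S,t)$, replace $S$ by a nearest symmetric matrix in this norm that is supported on $jk$ coordinates. Then take the span of the eigenvectors whose eigenvalues exceed $2t$. For $k=p$ this is ordinary principal components analysis. The constants $\delta$ and $C_1\ge1$ below are fixed in the Appendix.

\begin{enumerate}
\item Let $V=\mathrm{PC}_1(\hat\E_1XX'-\tau^2\I,\delta)$. Let $B\in\R^{p\times D}$ hold an orthonormal basis of $V$, and put $P=\I-BB'$.

\item We say that we are in the \emph{spiked case} if $\tau>h$ and $\Delta_2(h)\le\Delta_1(h)^{C_1}$. In that case only, put $a=\exp(-\|B'X\|^2/2\tau^2)$ and
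\[
\tilde V=V+\mathrm{PC}_2\big(\hat\E_2[aP(XX'-\tau^2\I)P],\,h^{2s+d}\big).
\]

\item With $\nu=\lceil2s+d+3\rceil$, define a kernel on $\R^D$ by
\[
K(w)=\prod_{j=1}^D\kappa(w_j)^{2\nu},\qquad \kappa(t)=\frac{\sin(m\arcsin(t/2L))}{mt/2L}.
\]
This is a polynomial because $m$ is odd. Let $\pi(y)$ be the vector of monomials of degree at most $\ell$ in $y\in\R^d$. For each set $I$ of $d$ columns of $B$, let $A_I$ be the $d\times p$ matrix with these columns as its rows. Put $\check X=X+\ii\tau BW$, where $W\sim\mathcal N(0,\I_D)$ is an auxiliary variable that is integrated out by $\E_W$. Form the real matrices
\begin{align*}
\hat\Gamma_I&=h^{-d}\,\hat\E_3\E_W\big[K(B'\check X)\,\pi(A_I\check X/h)\,\pi(A_I\check X/h)'\big],\\
\hat R_I&=h^{-d}\,\hat\E_3\E_W\big[K(B'\check X)\,\pi(A_I\check X/h)\,(\check X',Y)\big].
\end{align*}
Choose $\hat I$ to maximize $\lmin(\hat\Gamma_I)$, and put $\hat\Theta=\hat\Gamma_{\hat I}^{-1}\hat R_{\hat I}$.

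\item Write the rows of $\hat\Theta/h$ that belong to the linear monomials as $(\hat J_0',\hat g)$, where $\hat J_0\in\R^{p\times d}$ and $\hat g\in\R^d$. In the spiked case, obtain $\hat J$ by projecting the columns of $\hat J_0$ onto $\tilde V$. Otherwise, keep the $k$ longest rows of $\hat J_0$ and set the others to zero. The estimates are
\begin{equation}\label{eq:est}
\hat\Pi=\hat J\hat J^\dagger,\qquad\hat\beta=(\hat J^\dagger)'\hat g .
\end{equation}
\end{enumerate}
If a step is undefined, we return zero. The first step supplies a bounded number of coordinates in which to localize. All other predictors are then treated as responses.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $s>1$, and let $L$ exceed a constant depending on $(d,s)$. For all $n\ge1$, $d+1\le k\le p$ and $\sigma,\tau\ge0$,
\[
c\,(h_*\wedge1)^{s-1}\le\mathfrak R\le C\,(h_*\wedge1)^{s-1}.
\]
The upper bound does not require Gaussian $\varepsilon_i$. If $\tau\le\max\{L\sigma,\,h_*\wedge1\}$, the lower bound holds for the loss $\|\hat\beta-\beta\|$ alone.
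\end{theorem}

The upper bound is attained by an aggregate of the estimates (\ref{eq:est}) over subsamples. The lower bound does not exploit the weakness of our assumptions. For $k\ge2d+1$ it holds already for smooth tori with bounded $C^s$ norms and densities bounded above and below.

The other two conclusions of \cite[Theorem 4.2]{ABT} also carry over. First, suppose that $t_n/h_*^{s-1}\to\infty$ and that the nonzero entries of $\beta$ exceed $2t_n$ in absolute value. By Markov's inequality, thresholding the estimator of Theorem \ref{thm:main} at $t_n$ is sign consistent. Second, write $\hat g=\sum_il_iY_i$, where the $l_i$ depend only on the predictors, and put $\hat\Lambda=(\hat J^\dagger)'(\sum_il_il_i')^{1/2}$.

\begin{theorem}\label{thm:clt}
Fix $\sigma>0$ and the distribution of $\varepsilon_i$, and let $p,k,\tau,Q,f$ vary with $n$. Suppose that $nh^{d+2}\to\infty$, $nh^{2s+d}\to0$, $\tau\le h$ and $\omega\tau^2\to0$. Then the estimator (\ref{eq:est}) satisfies
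\[
\hat\beta-\beta=\sigma\hat\Lambda N_n+o_p\big((nh^{d+2})^{-1/2}\big),\qquad N_n\xrightarrow{d}\mathcal N(0,\I_d).
\]
The $d$ singular values of $(nh^{d+2})^{1/2}\hat\Lambda$ are bounded away from $0$ and $\infty$ in probability.
\end{theorem}

For $s=3$, this allows the bandwidth of \cite{ABT}, and it also allows rates arbitrarily close to the optimal $n^{-2/(d+6)}$.

\section{Large $p$, small $n$}

The ambient dimension enters (\ref{eq:rho}) only through the product $\omega\tau^2$. Evaluating (\ref{eq:rho}) at constant multiples of the bandwidths below gives explicit rates. Put
\[
h_\circ=n^{-1/d}\vee\Big(\frac{\sigma^2+\omega\tau^2}{n}\Big)^{1/(2s+d)} .
\]

\begin{corollary}
Under the conditions of Theorem \ref{thm:main}, the following hold, with constants in (b)--(d) that also depend on the quantities held fixed.
\begin{itemize}
\item[(a)] If $\tau\le h_\circ\le1$, then $\mathfrak R\asymp h_\circ^{s-1}$.
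\item[(b)] If $\sigma=1$, $\tau=n^{-\alpha}$ and $h_\circ\le\tau^{1+\epsilon}$ for fixed $\alpha,\epsilon>0$, then $\mathfrak R\asymp(\tau/\sqrt{\log n})^{s-1}$ as $n\to\infty$.
\item[(c)] If $\sigma$ and $\tau>0$ are fixed and $\omega\le n$, then as $n\to\infty$,
\[
\mathfrak R\asymp(\log\log n/\log n)^{s-1}+(\omega/n)^{(s-1)/(4s+2d)}.
\]
\item[(d)] If $\sigma$ and $\tau$ stay below a fixed bound and $n\to\infty$, then $\mathfrak R\to0$ if and only if $\omega\tau^2=o(n)$.
\end{itemize}
\end{corollary}

With exact predictors and $d$ fixed, neither the sparsity conditions nor the dependence on $p$ in \cite[Theorem 5.2]{ABT} is needed. With noisy predictors, (d) says exactly how large $p$ may be, and how much sparsity helps.

The estimate $\hat\Pi$ does not use the responses, and for $\sigma=0$ every pair of hypotheses in our lower bound has separated tangent spaces. This gives a result about manifold learning alone.

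\begin{corollary}
Under the conditions of Theorem \ref{thm:main}, the minimax risk for estimating $\Pi$ from $X_1,\dots,X_n$ is of order $(h_*\wedge1)^{s-1}$, where $h_*$ is computed with $\sigma=0$.
\end{corollary}

\section{Conclusion}

The equation $\rho_n(h)=1$ describes the difficulty of estimating an exterior derivative across all dimensions and noise levels. Some questions are left open. Our estimator uses the values of $\tau$, $\sigma$, $d$ and $s$, and we have not studied adaptation to them. When $k<p$, its first two steps involve a search over supports. Finally, if $\tau$ exceeds both $L\sigma$ and $h_*\wedge1$, our lower bound concerns the pair $(\beta,\Pi)$. In that range a precise response can help to locate the predictors, and $\beta$ alone may be easier to estimate.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}

We first give the lemmas for the upper bounds, and then the proofs of the theorems. Put $s_0=s\wedge2$. For $x\in\M$, let $u=\phi^{-1}(x)$ if $\|x\|\le1/L$, and let $u=0$ otherwise. Since $\M$ and $f$ are bounded, all $x\in\M$ satisfy
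\begin{equation}\label{eq:chart}
\|u\|\le L\|x\|,\qquad\|(x,f(x))-(\Phi(u),G(u))\|\le C\|x\|^s,\qquad\|x-Ju\|\le C\|x\|^{s_0}.
\end{equation}
Also $Q(\B_{0,t})\le Ct^d$, so summing over dyadic shells gives
\begin{equation}\label{eq:shell}
\E(1+\|\xi\|/t)^{-d-1}\le Ct^d,\qquad t>0 .
\end{equation}
For a polynomial $q$, we write $|q|$ for the Euclidean norm of its coefficients.

\begin{lemma}\label{lem:geom}
Let $0<t\le1/L$.
\begin{itemize}
\item[(a)] If $q$ has degree at most $\ell$, then $t^{-d}\,\E[q(u/t)^2\ind(\|\xi\|\le t)]\ge c|q|^2$.
\item[(b)] If $\|v\|=1$, then $\|J'v\|\le Ct^{s-1}+Ct^{-1-d/2}\{\E[(v'\xi)^2\ind(\|\xi\|\le t)]\}^{1/2}$.
\item[(c)] Let $A\in\R^{d\times p}$ have orthonormal rows and satisfy $\smin(AJ)\ge c_0$. There is a polynomial $F_A$ of degree at most $\ell$, with coefficients of norm at most $C$, such that
\[
\|(x,f(x))-F_A(Ax)\|\le C\|x\|^s,\qquad x\in\M .
\]
Here $C$ may depend on $c_0$. The linear part of $F_A$ is $y\mapsto(J_Ay,g_A'y)$, where $\smin(J_A)\ge1$, $\Pi=J_AJ_A^\dagger$ and $\beta=(J_A^\dagger)'g_A$. At most $k$ rows of $J_A$ are nonzero.
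\end{itemize}
\end{lemma}

\begin{proof}
(a) Restrict $t^{-d}Q$ to $\B_{0,t}$. The image of this measure under $u/t$ lives in $\B_{0,L}$, has density at most $L$, and has mass at least $1/L$. Nonzero polynomials vanish only on null sets, and $\{|q|=1\}$ is compact. Hence there is $c>0$ such that $\{y\in\B_{0,L}:|q(y)|<c|q|\}$ has volume at most $1/(2L^2)$ for every $q$. Its complement has mass at least $1/(2L)$.

(b) Apply (a) to $q(y)=v'\Phi(ty)$. We have $|q|\ge t\|J'v\|$, and $|q(u/t)-v'\xi|\le Ct^s$ when $\|\xi\|\le t$.

(c) Let $\Upsilon$ be the Taylor polynomial of degree $\ell$ of the local inverse of $A\Phi$. Its coefficients are polynomials in those of $A\Phi$ and in $(AJ)^{-1}$, so they are bounded. Let $F_A$ be the part of $(\Phi,G)\circ\Upsilon$ of degree at most $\ell$. Then $F_A\circ A\Phi-(\Phi,G)$ has bounded coefficients and no terms of degree at most $\ell$. It is therefore $O(\|u\|^s)$ on bounded sets. The bound follows from (\ref{eq:chart}), because $F_A$ is Lipschitz on bounded sets.

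The linear part has $J_A=J(AJ)^{-1}$ and $g_A=(J'A')^{-1}\nabla G(0)$. This gives the formulas for $\Pi$ and $\beta$, and $AJ_A=\I_d$ gives $\smin(J_A)\ge1$. Letting $t\to0$ in (b) shows that $J'v=0$ whenever $v$ is orthogonal to $\M$, which proves the last claim.
\end{proof}

\begin{lemma}\label{lem:pca}
There is a constant $\delta>0$ for which the following hold.
\begin{itemize}
\item[(a)] Outside an event of probability $C\{(1+\omega\tau^2+\omega\tau^4)/n\}^{1/2}$,
\[
D\le C,\qquad\smin(B'J)\ge1/(2L),\qquad\|B'x\|\ge\|x\|/2\ \text{ for all }x\in\M .
\]
\item[(b)] Condition on such a $V$. Suppose that $h<\tau$, $h\le1/L$ and $\omega\tau^2\Delta_2(h)\le\eta nh^{2s+d}$, where $\eta\le1$. Outside an event of probability $C\sqrt\eta$, we have $\dim\tilde V\le C\Delta_2(h)$, and $\|J'v\|\le Ch^{s-1}$ for all unit vectors $v\perp\tilde V$.
\end{itemize}
\end{lemma}

\begin{proof}
Both steps use a matrix $\hat\Sigma=\hat\E[aP(XX'-\tau^2\I)P]$, where $a=1$ and $P=\I$ in the first step. In both, $0\le a\le1$ and $PZ$ is independent of $(a,\xi)$. The mean $\Sigma=\E[aP\xi\xi'P]$ is supported on $jk$ coordinates in step $j$. We claim that
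\begin{equation}\label{eq:dev}
\E\|\hat\Sigma-\Sigma\|_{[k]}\le C\bigg\{\Big(\frac{\E a\|\xi\|^4}{n}\Big)^{1/2}+\tau\Big(\frac{\omega\,\E a\|\xi\|^2}{n}\Big)^{1/2}+\tau^2\Big(\frac{\omega\,\E a}{n}\Big)^{1/2}+\frac{\omega\tau^2}{n}\bigg\}.
\end{equation}
Expand $X=\xi+\tau Z$. The term without $Z$ is bounded through its Frobenius norm, which gives the first summand. For the other terms, $\|\cdot\|_{[k]}$ is at most twice a maximum over a net of $e^{C\omega}$ unit vectors $v$ \cite[Section 4.4]{Ve}. Condition on the $(a_i,\xi_i)$. For each $v$, the cross term is centered Gaussian with variance at most $C\tau^2\sum a_i\|\xi_i\|^2/n^2$. The quadratic term is a centered sum of $\chi^2_1$ variables with weights at most $C\tau^2a_i/n$. The Gaussian and Bernstein tail bounds and a union bound give the other summands.

Let $\tilde\Sigma$ be the sparse approximation of $\hat\Sigma$. Since $\tilde\Sigma-\Sigma$ is supported on $4k$ coordinates, $\|\tilde\Sigma-\Sigma\|\le2\|\hat\Sigma-\Sigma\|_{[k]}$. When this is at most $t$, the space $\mathrm{PC}_j(\hat\Sigma,t)$ has dimension at most $\operatorname{tr}(\Sigma)/t$ by Weyl's inequality. Moreover, $v'\Sigma v\le3t$ for unit vectors $v$ orthogonal to it.

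(a) By (\ref{eq:dev}) and Markov's inequality, outside an event of the stated probability we have $D\le L^2/\delta$ and $\E(v'\xi)^2\le3\delta$ for unit $v\perp V$. In Lemma \ref{lem:geom}(b), take $t$ small and then $\delta$ small. This gives $\|PJ\|\le1/(4L)$, and hence the bound on $\smin(B'J)$. By (\ref{eq:chart}), $\|Px\|\le\|x\|/4+C\|x\|^{s_0}$. This is at most $\|x\|/2$ when $\|x\|\le t_1$, for some constant $t_1\le1$.

For any $x\in\M$ with $Px\ne0$, take $v=Px/\|Px\|$ and integrate over $\B_{x,t_1/4}$. This gives
\[
L^{-1}(t_1/4)^d\,(\|Px\|-t_1/4)_+^2\le3\delta .
\]
For small $\delta$ it follows that $\|Px\|\le t_1/2$. So $\|Px\|\le\|x\|/2$ also when $\|x\|>t_1$.

(b) We have $\E[a\mid\xi]=2^{-D/2}\exp(-\|B'\xi\|^2/4\tau^2)$. By (a), (\ref{eq:shell}) and the boundedness of $\M$, it follows that $\E a\|\xi\|^j\le C\bar\tau^{\,d+j}$ for $j=0,2,4$. The right side of (\ref{eq:dev}) is therefore at most
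\[
C(\omega\tau^4\bar\tau^{\,d}/n)^{1/2}+C\omega\tau^2/n\le C\sqrt\eta\,h^{2s+d}.
\]
Outside an event of probability $C\sqrt\eta$, we thus have $\dim\tilde V\le D+C\bar\tau^{\,d+2}h^{-2s-d}$, and $\E[a(v'\xi)^2]\le3h^{2s+d}$ for unit $v\perp\tilde V$. Since $\E[a\mid\xi]\ge c$ when $\|\xi\|\le h$, Lemma \ref{lem:geom}(b) with $t=h$ finishes the proof.
\end{proof}

From now on, we condition on a space $V$ with the properties in Lemma \ref{lem:pca}(a), and we write $\Delta=\Delta_1(h)$.

\begin{lemma}\label{lem:kernel}
The kernel is nonnegative on $\R^D$, and $K(w)\ge c$ for $\|w\|\le h$. Furthermore:
\begin{itemize}
\item[(a)] If $x\in\M$, $w=B'x$, $z\in\mathbb C^D$, and $\alpha$ is a multi-index with $|\alpha|\le2\ell$, then
\[
\big|K(w+z)\,((w+z)/h)^\alpha\big|\le C(1+\|z\|)^{Cm}(1+\|x\|/h)^{-s-d-5}.
\]
\item[(b)] Let $y$ be the norm of a standard Gaussian vector in $\R^{2D}$. For each constant $C_2$ there is a constant $C_1$ such that $\E[(1+y)^2(1+\tau y)^{C_2m}]\le C\Delta^{C_1}$.
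\end{itemize}
\end{lemma}

\begin{proof}
The first claim holds because $\kappa(t)\ge2/\pi$ for $|t|\le h$.

(a) Up to sign, $T(v)=\sin(m\arcsin v)$ is the Chebyshev polynomial of degree $m$. Let $t\in[-1/2,1/2]$ and $z\in\mathbb C$. If $|z|\le1/4$, then $|\operatorname{Im}\arcsin(t+z)|\le C|z|$. If $|z|>1/4$, use $|T(v)|\le(1+2|v|)^m$. In both cases $|T(t+z)|\le(1+|z|)^{Cm}$. Also $|T(v)/(mv)|\le C$ for $|v|\le1/m$. Hence, for real $|t|\le L$,
\[
|\kappa(t+z)|\le C(1+|z|)^{Cm}(1+m|t+z|)^{-1}.
\]
Taking the product over coordinates bounds the left side of (a) by
\[
C(1+\|z\|)^{Cm}(1+m\|w+z\|)^{2\ell-2\nu}.
\]
Now use $1+m\|w\|\le(1+m\|w+z\|)(1+\|z\|)^m$, together with $\|w\|\ge\|x\|/2$ and $2\nu-2\ell\ge s+d+5$.

(b) Put $x=\tau^2m$, so that $\log\Delta=m\log(1+x)$. It suffices to prove, for every $\epsilon>0$, that
\[
m\log(1+\tau y)\le\epsilon y^2+(1+1/\epsilon)\log\Delta .
\]
If $x\le1$, the left side is at most $m\tau y\le\epsilon y^2+mx/(4\epsilon)$, and $mx\le2\log\Delta$. If $x>1$, then $1+\tau y\le\sqrt x\,(1+y/\sqrt m)$. The left side is then at most $\frac m2\log x+\epsilon y^2+m/(4\epsilon)$, and $m\le2\log\Delta$.
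\end{proof}

We fix $C_1\ge1$ large enough for the uses of part (b) in the next proof.

\begin{lemma}\label{lem:fit}
In the spiked case, condition also on the conclusion of Lemma \ref{lem:pca}(b) and put $\omega_\bullet=\Delta_2(h)$. Otherwise put $\omega_\bullet=\omega$. There is a constant $\bar h>0$ such that the following holds for $h\le\bar h$, outside an event of probability $C\Delta^{C_1}/(nh^d)$. With $A=A_{\hat I}$, we have $\smin(AJ)\ge c$, $c\I\preceq\hat\Gamma_{\hat I}\preceq C\I$, and $\|\hat J-J_A\|+\|\hat g-g_A\|\le\mathcal E$. Here $\mathcal E$ is a random variable with
\begin{equation}\label{eq:err}
\E\mathcal E^2\le Ch^{2s-2}+C\,\frac{(h^{2s}+\sigma^2+\omega_\bullet\tau^2)\Delta^{C_1}}{nh^{d+2}} .
\end{equation}
\end{lemma}

\begin{proof}
Put $z=\tau(B'Z+\ii W)$, so that
\[
\check X=\xi+Bz+\tau PZ,\qquad B'\check X=B'\xi+z .
\]
The variables $\xi$, $z$, $PZ$ and $\varepsilon$ are independent. Multiplying $z$ by a complex number of modulus one does not change its distribution. Therefore $\E H(z)=H(0)$ for every polynomial $H$. Second moments of terms of the form $\E_W[\cdots]$ are bounded below by Jensen's inequality followed by Lemma \ref{lem:kernel} and (\ref{eq:shell}). In this way,
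\[
\E\hat\Gamma_I=\Gamma_I:=h^{-d}\,\E[K(B'\xi)\pi(A_I\xi/h)\pi(A_I\xi/h)'],\qquad
\E\|\hat\Gamma_I-\Gamma_I\|^2\le\frac{C\Delta^{C_1}}{nh^d},
\]
and $\|\Gamma_I\|\le C$.

We first study the choice of $I$. Let $\varsigma_I=\smin(A_IJ)$, and let $\Gamma_I^0\preceq\Gamma_I$ be defined like $\Gamma_I$ but with the extra factor $\ind(\|\xi\|\le h)$. When $\|\xi\|\le h$, we have $A_I\xi/h=A_IJu/h+O(h^{s_0-1})$. Apply Lemma \ref{lem:geom}(a) to the polynomials $y\mapsto q(A_IJy)$. For each $c_0>0$ there is then a $c>0$ such that, for small $h$,
\begin{equation}\label{eq:gram}
\varsigma_I\ge c_0\quad\Longrightarrow\quad\Gamma_I^0\succeq c\I .
\end{equation}
Conversely, some unit vector $v\in\R^d$ satisfies $|v'A_Ix|\le L\varsigma_I\|x\|+C\|x\|^{s_0}$ on $\M$. Testing $\Gamma_I$ on the corresponding linear polynomial gives
\begin{equation}\label{eq:gram2}
\lmin(\Gamma_I)\le C(\varsigma_I+h^{s_0-1})^2 .
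\end{equation}

The Cauchy--Binet formula gives $\sum_I\det(A_IJ)^2=\det(J'BB'J)\ge(2L)^{-2d}$. The number of sets $I$ is bounded, so one of them has $\varsigma_I\ge c$. By (\ref{eq:gram}), it has $\lmin(\Gamma_I)\ge c_1$. Discard the event that $\|\hat\Gamma_I-\Gamma_I\|>c_1/4$ for some $I$. Then $\lmin(\hat\Gamma_{\hat I})\ge3c_1/4$ and $\lmin(\Gamma_{\hat I})\ge c_1/2$. By (\ref{eq:gram2}), $\varsigma_{\hat I}\ge c_2$ if $\bar h$ is small.

Now fix any $I$ with $\varsigma_I\ge c_2$, and write $A=A_I$. Define $\Theta$ by $F_A(y)'=\pi(y/h)'\Theta$, and put
\[
\Psi=K(B'\xi+z)\,\pi(A(\xi+Bz)/h),\qquad\tilde\Psi=\E_W\Psi,\qquad
r=(\xi+Bz,f(\xi))-F_A(A(\xi+Bz)).
\]
Since $AP=0$, we have $\hat R_I-\hat\Gamma_I\Theta=E_1+E_2+E_3$, where
\[
E_1=h^{-d}\hat\E_3\E_W[\Psi r'],\qquad E_2=\sigma h^{-d}\hat\E_3[\tilde\Psi\,(0,\varepsilon)],\qquad E_3=\tau h^{-d}\hat\E_3[\tilde\Psi\,(Z'P,0)].
\]
By Lemma \ref{lem:geom}(c), $\|r\|\le C\|\xi\|^s+C\|z\|(1+\|z\|)^\ell$. The entries of $\Psi r'$ are polynomials in $z$, so their mean is found by setting $z=0$. This gives $\|\E E_1\|_F\le Ch^s$. Adding the variances,
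\[
\E\|E_1\|_F^2+\E\|E_2\|_F^2\le Ch^{2s}+C(h^{2s}+\tau^2+\sigma^2)\Delta^{C_1}/(nh^d).
\]

Given the $\tilde\Psi_i$, the first $p$ entries of each row of $E_3$ form a $\mathcal N(0,\tau^2\lambda P)$ vector, where $\E\lambda\le C\Delta^{C_1}/(nh^d)$. Define a seminorm $\|\cdot\|_\bullet$ on matrices with $p+1$ columns as follows. In the spiked case, it is the Frobenius norm after the first $p$ entries of each row are projected onto $\tilde V$. Otherwise, it is the largest Frobenius norm of a submatrix formed by the last column and at most $2k$ other columns. The bound on $\dim\tilde V$ in the first case, and Gaussian concentration with a union bound over at most $e^{C\omega}$ sets of columns in the second, give
\[
\E\|E_3\|_\bullet^2\le C\omega_\bullet\tau^2\Delta^{C_1}/(nh^d).
\]

If $\hat I=I$, then $\|\hat\Theta-\Theta\|_\bullet\le C\|E_1+E_2+E_3\|_\bullet$. In the spiked case, projecting $J_A$ onto $\tilde V$ moves it by at most $Ch^{s-1}$. Otherwise, let $S$ be the set of rows on which $\hat J$ or $J_A$ is nonzero, so that $|S|\le2k$. Since $\hat J$ is a best approximation of $\hat J_0$ with $k$ nonzero rows, $\|\hat J-J_A\|_F\le2\|(\hat J_0-J_A)_S\|_F$. In both cases we may take $\mathcal E=Ch^{s-1}+Ch^{-1}\max_I\|E_1+E_2+E_3\|_\bullet$, where the maximum is over the sets with $\varsigma_I\ge c_2$.
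\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, upper bound]
We first obtain the bound with probability $3/4$. Let $b\ge2C_1$ be a large constant, and put $\eta=b^{-d}$. If $3bh_*>\bar h$, the zero estimator suffices. Otherwise choose $h\in[bh_*,3bh_*]$ with $1/h$ odd. Since $\Delta^{2C_1}\le\Delta_1(h_*)$, the equation $\rho_n(h_*)=1$ implies
\begin{equation}\label{eq:up}
(h^{2s}+\sigma^2+\tau^2)\Delta^{2C_1}+\omega\tau^2\min\{\Delta^{C_1},\Delta_2(h)\}\le\eta\,nh^{2s+d}.
\end{equation}
The minimum is at least $1\vee\tau^2$. So the exceptional event in Lemma \ref{lem:pca}(a) has probability at most $C\sqrt\eta$.

In the spiked case, the minimum equals $\Delta_2(h)$. Hence Lemma \ref{lem:pca}(b) applies, and $\omega_\bullet\Delta^{C_1}\le\Delta^{2C_1}$. Otherwise, either the minimum equals $\Delta^{C_1}$, or $\tau\le h$ and $\Delta\le e$. In every case, (\ref{eq:up}) bounds the right side of (\ref{eq:err}) by $Ch^{2s-2}$, and it bounds the exceptional probability in Lemma \ref{lem:fit} by $C\eta$.

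For $b$ large, we conclude that $\|\hat J-J_A\|+\|\hat g-g_A\|\le Ch^{s-1}$ with probability at least $3/4$. We may assume that $\bar h$ makes this smaller than $1/2$. Since $\smin(J_A)\ge1$ and $J_A,g_A$ are bounded, the formula $\hat J^\dagger=(\hat J'\hat J)^{-1}\hat J'$ shows that the loss is at most $Ch^{s-1}$.

To pass to the expectation, we intersect confidence sets as in \cite{DLLO}. For $1\le j\le n$, compute the estimator above on each of $j$ disjoint blocks of size $\lfloor n/j\rfloor$. Dividing $n$ by a factor $t\ge1$ multiplies $h_*$ by at most $t^{1/d}$. Each block therefore has loss at most
\[
r_j=Cj^{(s-1)/d}(h_*\wedge1)^{s-1}
\]
with probability at least $3/4$. Let $\mathcal C_j$ be the set of possible values of $(\beta,\Pi)$ within $r_j$ of more than half of the $j$ estimates. It has diameter at most $2r_j$. By Hoeffding's inequality, it contains the truth with probability at least $1-e^{-j/8}$. Let $\mathcal C_{n+1}$ be the set of all possible values. Its diameter is at most $2r_{n+1}$, because $h_*\ge n^{-1/d}$.

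Return a point of $\bigcap_{i\ge j}\mathcal C_i$ for the smallest $j$ that makes this set nonempty. For each $j\le n$, the loss exceeds $2r_j$ with probability at most $\sum_{i\ge j}e^{-i/8}$, and it never exceeds $2r_{n+1}$. Summing over $j$ bounds the risk by $Cr_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
We have $h\to0$, $nh^d\to\infty$ and $\Delta\le e$, and we are not in the spiked case. The events in Lemmas \ref{lem:pca}(a) and \ref{lem:fit} have probability tending to one. Let $\hat\beta^0$ be the estimate computed with all $\varepsilon_i=0$. By (\ref{eq:err}) with $\sigma=0$, we have $\hat J-J_A=o_p(1)$ and $\hat\beta^0-\beta=o_p((nh^{d+2})^{-1/2})$. Also
\[
\hat\beta-\hat\beta^0=\sigma\hat\Lambda N_n,\qquad N_n=\Big(\sum_il_il_i'\Big)^{-1/2}\sum_il_i\varepsilon_i .
\]
The vector $l_i$ consists of the linear entries of $\hat\Gamma_{\hat I}^{-1}\tilde\Psi_i/(\lfloor n/3\rfloor h^{d+1})$. By the Lindeberg theorem, applied conditionally on the predictors, it suffices to prove two facts for each $I$ with $\varsigma_I\ge c_2$. The eigenvalues of $\hat S=h^{-d}\hat\E_3\tilde\Psi\tilde\Psi'$ must be bounded away from $0$ and $\infty$ in probability, and $\max_i\|\tilde\Psi_i\|^2$ must be $o_p(nh^d)$.

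Lemma \ref{lem:kernel} gives $\E\|\tilde\Psi\|^2+\E\|\tilde\Psi\|^4\le Ch^d$. This proves the second fact and the upper bound in the first. For the lower bound, put $\pi_0=\pi(A_I\xi/h)\ind(\|\xi\|\le h)$. The matrix $h^{-d}\hat\E_3\tilde\Psi\pi_0'$ has mean $\Gamma_I^0\succeq c\I$ and variance $O(1/nh^d)$. Also, $h^{-d}\hat\E_3\|\pi_0\|^2\le C$ with probability tending to one. By the Cauchy--Schwarz inequality, with probability tending to one all unit vectors $q$ satisfy
\[
c/2\le h^{-d}\hat\E_3[(q'\tilde\Psi)(q'\pi_0)]\le C(q'\hat Sq)^{1/2}.\qedhere
\]
\end{proof}

The lower bound uses the following estimate for noisy observation of a circle.

\begin{lemma}\label{lem:circle}
Let $\theta$ be uniform on $[0,2\pi)$, and let $U=(\sin\theta,\cos\theta)+\tau Z$, where $\tau>0$ and $Z\sim\mathcal N(0,\I_2)$. The variables $\E[e^{\ii l\theta}\mid U]$, $l\in\mathbb Z$, are orthogonal. Their squared norms $\lambda_l$ satisfy
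\[
\lambda_l\le2(1+\tau^2|l|)^{-c|l|},\qquad\sum_l\lambda_l\le C/\bar\tau .
\]
\end{lemma}

\begin{proof}
Write $U=\|U\|(\sin\vartheta,\cos\vartheta)$, where $\vartheta$ is uniform and independent of $\|U\|$. Given $U$, the density of $\theta$ is proportional to $e^{t\cos(\theta-\vartheta)}$ with $t=\|U\|/\tau^2$. Hence
\[
\E[e^{\ii l\theta}\mid U]=e^{\ii l\vartheta}\,\frac{I_l(t)}{I_0(t)},\qquad I_l(t)=\frac1{2\pi}\int_0^{2\pi}e^{t\cos\theta+\ii l\theta}\,d\theta,
\]
which gives orthogonality. Let $l\ge1$. Moving the contour to $\operatorname{Im}\theta=y>0$ shows that
\[
|I_l(t)|/I_0(t)\le\exp\{-ly+t(\cosh y-1)\}\le\exp\{-ly+ty^2e^y/2\}.
\]
Put $x=\tau^2l$ and $\gamma=l\log(1+x)$. With probability $1-e^{-\gamma/2}$ we have $\|Z\|^2\le\gamma$, and then
\[
t/l\le1/x+\sqrt{\log(1+x)/x}.
\]
The product of the right side with $(1+x)^{1/4}\log(1+x)$ is bounded on $(0,\infty)$. So $y=c\log(1+x)$ satisfies $tye^y\le l$ for a small absolute constant $c\le1/4$. It follows that $\lambda_l\le e^{-c\gamma}+e^{-\gamma/2}$. The bound on the sum follows from $\gamma\ge\frac12\min\{\tau^2l^2,l\}$.
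\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, lower bound]
Put $h_1=h_*\wedge1$ and $\Delta_*=\Delta_1(h_1)$. Let $m$ be the smallest odd integer above $b/h_1$, where the constant $b$ is chosen last, and let $h=1/m$. Then $h\asymp h_1$, and $\rho_n(h_1)\ge1$ implies
\[
nh^{2s+d}\le b^{-d}\big[(h^{2s}+\sigma^2+\tau^2)\Delta_*+\omega\tau^2\min\{\Delta_*,\Delta_2(h)\}\big].
\]
Put $\lambda=\max\{h^s,\sigma,\tau\}$, and let $C_0$ be a large constant. At least one of the following holds:
\begin{align}
nh^{2s+d}&\le Cb^{-d}\lambda^2\Delta_*,\label{eq:L1}\\
nh^{2s+d}&\le2b^{-d}\omega\tau^2\min\{\Delta_*,\Delta_2(h)\}\quad\text{and}\quad\omega\ge C_0 .\label{eq:L2}
\end{align}

\emph{The hypotheses.} Let $\theta$ be uniform on $[0,2\pi)^d$, and let $u=\sin\theta$ coordinatewise. We use functions $\psi(u)$ with $\psi(0)=0$ and $\nabla\psi(0)=e_1/h$. Put $g_0(u)=u_1/L$ if $\tau\le\max\{L\sigma,h_1\}$, and put $g_0=0$ otherwise. For unit vectors $v\in\R^{p-d}$ with at most $k-d$ nonzero entries, define
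\[
\mathsf M_v:\ \xi=(u,\,h^s\psi(u)v),\ \ f(\xi)=g_0(u);\qquad\quad
\mathsf R_\pm:\ \xi=(u,0),\ \ f(\xi)=\pm h^s\psi(u).
\]
Under $\mathsf R_\pm$ we have $\beta=\pm h^{s-1}e_1$. Under $\mathsf M_v$ we have $\Pi e_1=(e_1+h^{s-1}v)/(1+h^{2s-2})$, and $\beta=\Pi e_1/L$ if $g_0\ne0$. So $\mathsf M_v$ and $\mathsf M_{\tilde v}$ are separated by $ch^{s-1}\|v-\tilde v\|$ in $\Pi$, and also in $\beta$ when $g_0\ne0$. It remains to show that the hypotheses cannot be told apart.

The function $\psi$ will be either $\psi_0(u/h)$, for a fixed smooth $\psi_0$ supported in the unit ball, or
\begin{equation}\label{eq:psi}
\psi=\sin(m\theta_1)\,\mathsf F_r(\theta_1)\prod_{j=2}^d\mathsf F_m(\theta_j),\qquad
\mathsf F_r(t)=\Big(\frac{\sin rt}{r\sin t}\Big)^2,\qquad r=\Big\lceil\frac m{4j_0}\Big\rceil,
\end{equation}
for an integer $j_0\ge1$. The Fej\'er kernel $\mathsf F_r$ takes values in $[0,1]$, has mean $1/r$, and has degree $2r-2$. It is a polynomial in $\sin t$, as is $\sin mt$, so (\ref{eq:psi}) is a function of $u$. It satisfies $|\psi|\le1$ and $\E\psi^2\le4j_0h^d$. For odd $j\le j_0$, all frequencies of $\psi^j$ in $\theta_1$ are at least $m/2$ in absolute value.

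For both choices, the derivatives of $\psi$ in $\theta$ of order $j\le\ell+1$ are at most $Cm^j$. For (\ref{eq:psi}) this is Bernstein's inequality. Thus $h^s\psi$ has bounded $C^s$ norm in $\theta$, and also in $u$ on $\|u\|\le1/2$. The point $\xi$ is a Lipschitz function of $\theta$, which gives the mass condition. Hence the assumptions of Section \ref{sec:setup} hold once $L$ exceeds a constant depending on $(d,s)$.

\emph{A more informative experiment.} Put $U=\theta$ if $\tau\le h_1$, and $U=(\sin\theta,\cos\theta)+\tau Z/\sqrt2\in\R^{2d}$ otherwise. Let $S=a\psi v+N$, where $N$ is independent standard Gaussian noise. Here $a=h^s/\tau$ under $\mathsf M_v$, while $a=h^s/\sigma$ and $v=\pm1$ under $\mathsf R_\pm$.

An observation $(X,Y)$ can be simulated from $(U,S)$. This is clear if $U=\theta$. Otherwise, adding and subtracting fresh noise turns $U$ into two conditionally independent measurements of $(\sin\theta,\cos\theta)$ with noise level $\tau$. One supplies the first $d$ coordinates of $X$. The other supplies $Y$ under $\mathsf M_v$ if $g_0\ne0$, since then $L\sigma\ge\tau$.

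Relative to the distribution of $(U,S)$ with $a=0$, the likelihood ratio is
\[
\Lambda_v=\E\big[e^{a\psi v'S-a^2\psi^2/2}\mid U,S\big]=\sum_{j\ge0}\frac{a^j}{j!}\,\mathrm{He}_j(v'S)\,\E[\psi^j\mid U].
\]
The expectations are under that reference distribution, and the Hermite polynomials are orthogonal with $\E\,\mathrm{He}_j^2=j!$. Put $\mu_j=\E(\E[\psi^j\mid U]^2)$, so that $\mu_j\le\E\psi^2$ for $j\ge1$. For the function (\ref{eq:psi}) and large $b$,
\begin{equation}\label{eq:mu}
\mu_j\le C\Delta_*^{-2}\,\E\psi^2\quad(j\text{ odd},\ j\le j_0),\qquad
\mu_j\le C\bar\tau^{-d}(\E\psi^2)^2\quad(j\ge2,\ \tau>h_1).
\end{equation}
If $\tau\le h_1$, the first bound is trivial because $\Delta_*\le e$. If $\tau>h_1$, expand $\psi^j$ in a Fourier series and apply Lemma \ref{lem:circle} in each coordinate. Replacing $\tau$ by $\tau/\sqrt2$ there only changes the constants. The first bound follows because $\lambda_l\le2\Delta_*^{-2}$ for $|l|\ge m/2\ge b/(2h_1)$. The second follows because every Fourier coefficient of $\psi^j$ is at most $\E\psi^2$ in modulus.

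\emph{Case 1: (\ref{eq:L1}) holds and $\lambda=h^s$.} Then $\tau\le h_1$, so $\Delta_*\le e$ and $nh^d\le Cb^{-d}$. Take $\mathsf M_v$ and $\mathsf M_{-v}$ with $\psi=\psi_0(u/h)$. The two samples can be coupled to agree unless some $\|u_i\|\le h$. This has probability at most $Cnh^d$, which is small for large $b$. Le Cam's two-point bound \cite[Chapter 2]{Ts} gives the result.

\emph{Case 2: (\ref{eq:L1}) holds and $\lambda>h^s$.} Take $\mathsf R_\pm$ if $\lambda=\sigma$, and take $\mathsf M_{\pm v}$ otherwise. Then $a=h^s/\lambda\le1$. Use (\ref{eq:psi}) with $j_0=\lceil1+2\log\Delta_*\rceil$. Since $\cosh\ge1$, we have $\Lambda_v+\Lambda_{-v}\ge2e^{-1/2}$. The squared Hellinger distance for one observation is therefore at most
\[
\E\frac{(\Lambda_v-\Lambda_{-v})^2}{\Lambda_v+\Lambda_{-v}}\le C\sum_{j\text{ odd}}\frac{a^{2j}}{j!}\mu_j\le Ca^2j_0h^d\big(\Delta_*^{-2}+e^{-j_0}\big)\le\frac{Ch^{2s+d}}{\lambda^2\Delta_*}.
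\]
By (\ref{eq:L1}) this is at most $Cb^{-d}/n$, and the two-point bound applies again.

\emph{Case 3: (\ref{eq:L2}) holds.} By the Varshamov--Gilbert bound, there is a set $\mathcal V$ of admissible vectors $v$ with pairwise distances at least $c$ and
\[
\log|\mathcal V|\ge c(k-d)\log\frac{e(p-d)}{k-d}\ge c_3\omega .
\]
Take $\mathsf M_v$, $v\in\mathcal V$, and use (\ref{eq:psi}) with $j_0=1$. If $\tau\le h_1$, the Kullback--Leibler divergence of $(U,S)$ from the reference distribution is $a^2\E\psi^2/2\le2h^{2s+d}/\tau^2$. If $\tau>h_1$, then $a\le1$. By (\ref{eq:mu}), the divergence is at most
\[
\E\Lambda_v^2-1=\sum_{j\ge1}\frac{a^{2j}}{j!}\mu_j\le C\Big(\frac{a^2h^d}{\Delta_*}+\frac{a^4h^{2d}}{\bar\tau^{\,d}}\Big)\le\frac{Ch^{2s+d}}{\tau^2\min\{\Delta_*,\Delta_2(h)\}} .
\]
In both situations, (\ref{eq:L2}) bounds the divergence for $n$ observations by $Cb^{-d}\omega$. By Fano's inequality \cite[Chapter 2]{Ts}, any test among the $\mathsf M_v$ has average error probability at least
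\[
1-\frac{Cb^{-d}\omega+\log2}{c_3\omega}.
\]
This exceeds $1/2$ when $C_0$ and then $b$ are large, which completes the proof.

If $k\ge2d+1$, the values $\cos\theta_j-1$ can be included as $d$ further coordinates of $\xi$, with $v$ confined to the remaining ones. The proof is unchanged, because $U$ already contains the cosines. The manifolds are then the tori mentioned in Section \ref{sec:est}.
\end{proof}

\end{document}
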